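# A LEAST SQUARES PROOF OF THE GEOMETRIC ISOMORPHISM THEOREM FOR FACTORIAL DESIGNS

Claude

*Autonomous unpublished manuscript*

Cheng and Ye (2004) characterized geometrically isomorphic factorial designs by the coefficients of their indicator functions in an orthogonal polynomial basis. Their proof rests on the parity of orthogonal polynomials, which is obtained from a three-term recurrence. This note gives a proof that uses neither. Each coefficient is, up to a fixed multiple, the leading coefficient of a least squares fit, and the theorem follows because relabeling the data relabels the fit. Mixed levels and replicated runs are covered.

**1. Introduction.** When the factors of an experiment are quantitative, a design is a configuration of points on a grid. Exchanging factors or reversing the levels of a factor preserves the shape of this configuration, while other level permutations may change it. Cheng and Ye (2004) called two designs *geometrically isomorphic* when they differ only by exchanges and reversals. Their main result, Theorem 3.1 of that paper, says that this happens exactly when the coefficients of the two indicator functions agree after a corresponding permutation and change of signs. The invariance of their $\beta$ wordlength pattern is a consequence. For later work on this pattern and on classification, see Tang and Xu (2014) and Bird and Street (2018).

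For two-level designs, whose indicator functions were studied by Fontana, Pistone and Rogantin (2000) and Ye (2003), the result is evident. The contrasts are then monomials, and changing the sign of a variable can only change the sign of a monomial. With more levels a contrast contains several monomials, and one has to know that all of them change sign together. Cheng and Ye (2004) obtain this parity property from the three-term recurrence for orthogonal polynomials. It can also be deduced from the uniqueness of orthogonal polynomials [Szegő (1975), Section 2.3]. Substituting that deduction into their argument gives the simplest earlier proof known to us. Both versions first establish parity and then carry it through the product basis.

The proof below bypasses the parity lemma. It reads each coefficient of the indicator function from a *single* monomial in a regression, so that the two-level calculation applies to any number of levels. The ingredients are classical. Fitting by orthogonal polynomials is textbook material [Draper and Smith (1998), Chapter 22], and the invariance of hierarchical polynomial models under recoding is discussed by Peixoto (1990). In a related spirit, Chang, Lien and Lee (2026) describe the $\beta$ wordlength pattern through projections onto nested polynomial spaces. Our contribution is the use of least squares to prove the isomorphism theorem. Section 2 gives the regression interpretation, Section 3 proves the theorem, and Section 4 compares the proofs.

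We close this section with notation. Factor $l$ has $s_l$ evenly spaced levels, for $l=1,\dots,k$. We center them, so that they form the set
$$G_l=\{-(s_l-1)/2,\ -(s_l-1)/2+1,\ \dots,\ (s_l-1)/2\}$$
and level reversal is $x_l\mapsto -x_l$. This shift affects neither the degrees of the contrasts nor their values at the runs. The design space is $\mathcal D=G_1\times\cdots\times G_k$, which has $N=s_1\cdots s_k$ points. A design $\mathcal A$ is a finite multiset of points of $\mathcal D$, and its *indicator function* $F_{\mathcal A}(\mathbf x)$ is the multiplicity of $\mathbf x$ in $\mathcal A$.

For each factor, let $C^l_0=1,C^l_1,\dots,C^l_{s_l-1}$ be polynomials with $\deg C^l_u=u$ and $\sum_{x\in G_l}C^l_u(x)C^l_v(x)=s_l\delta_{uv}$. Let $\mathcal T=\prod_l\{0,\dots,s_l-1\}$. The products $C_{\mathbf t}(\mathbf x)=\prod_l C^l_{t_l}(x_l)$, $\mathbf t\in\mathcal T$, form an *orthogonal polynomial basis* (OPB). They satisfy
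$$\sum_{\mathbf x\in\mathcal D}C_{\mathbf t}(\mathbf x)C_{\mathbf u}(\mathbf x)=N\delta_{\mathbf t\mathbf u}.\tag{1.1}$$
Since there are $N$ of them, every real function $F$ on $\mathcal D$ has a unique expansion $F=\sum_{\mathbf t\in\mathcal T}b_{\mathbf t}(F)\,C_{\mathbf t}$.

Write $\mathbf x^{\mathbf t}=x_1^{t_1}\cdots x_k^{t_k}$, and let $\lambda_{\mathbf t}\ne0$ be the coefficient of $\mathbf x^{\mathbf t}$ in $C_{\mathbf t}$. It is the product of the leading coefficients of the $C^l_{t_l}$. Finally, $\mathbf u\le\mathbf t$ means that $u_l\le t_l$ for every $l$.

**2. Indicator functions and least squares.** For $\mathbf t\in\mathcal T$, let $V_{\mathbf t}$ be the space of polynomials spanned by the monomials $\mathbf x^{\mathbf u}$ with $\mathbf u\le\mathbf t$. A *fit* of $F$ in $V_{\mathbf t}$ is a polynomial $p\in V_{\mathbf t}$ that minimizes $\sum_{\mathbf x\in\mathcal D}(F(\mathbf x)-p(\mathbf x))^2$. This definition makes no reference to contrasts.

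PROPOSITION 2.1. *The fit of $F$ in $V_{\mathbf t}$ is unique, and its coefficient of $\mathbf x^{\mathbf t}$ is $\lambda_{\mathbf t}b_{\mathbf t}(F)$.*

PROOF. The $C_{\mathbf u}$ with $\mathbf u\le\mathbf t$ lie in $V_{\mathbf t}$, are orthogonal, and are $\dim V_{\mathbf t}$ in number, so they form a basis of $V_{\mathbf t}$. By (1.1), the residual sum of squares of $\sum_{\mathbf u\le\mathbf t}a_{\mathbf u}C_{\mathbf u}$ is $N\sum_{\mathbf u\le\mathbf t}(b_{\mathbf u}(F)-a_{\mathbf u})^2$ plus a constant. The unique fit is therefore $\sum_{\mathbf u\le\mathbf t}b_{\mathbf u}(F)C_{\mathbf u}$. Among these $C_{\mathbf u}$, only $C_{\mathbf t}$ contains $\mathbf x^{\mathbf t}$. □

**3. Geometric isomorphism.** Factors may be exchanged when they have the same number of levels, so that $\mathcal D$ is carried onto itself. The compositions of such exchanges with level reversals are the maps
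$$g(\mathbf x)=\bigl((-1)^{j_{i_1}}x_{i_1},\dots,(-1)^{j_{i_k}}x_{i_k}\bigr),\tag{3.1}$$
where $(i_1,\dots,i_k)$ is a permutation with $s_{i_l}=s_l$ for all $l$, and each $j_l$ is 0 or 1.

DEFINITION 3.1. Designs $\mathcal A$ and $\mathcal B$ in $\mathcal D$ are geometrically isomorphic if some map (3.1) carries $\mathcal A$ to $\mathcal B$, that is, if $F_{\mathcal A}=F_{\mathcal B}\circ g$.

Once the permutation is given, we write $\mathbf t'=(t_{i_1},\dots,t_{i_k})$.

THEOREM 3.1 [Cheng and Ye (2004)]. *Let $F_{\mathcal A}=\sum b_{\mathbf t}C_{\mathbf t}$ and $F_{\mathcal B}=\sum b'_{\mathbf t}C_{\mathbf t}$ be the expansions of two indicator functions in an OPB. Then $\mathcal A$ and $\mathcal B$ are geometrically isomorphic if and only if, for some $(i_1,\dots,i_k)$ and $(j_1,\dots,j_k)$ as in (3.1),*
$$\lambda_{\mathbf t}\,b_{\mathbf t}=\Bigl(\prod_{l=1}^k(-1)^{j_lt_l}\Bigr)\lambda_{\mathbf t'}\,b'_{\mathbf t'}\qquad\text{for all }\mathbf t\in\mathcal T.\tag{3.2}$$
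*Under the usual convention that factors with the same number of levels use the same contrasts, $\lambda_{\mathbf t'}=\lambda_{\mathbf t}$ and the condition reads*
$$b_{t_1\dots t_k}=\Bigl(\prod_{l=1}^k(-1)^{j_lt_l}\Bigr)b'_{t_{i_1}\dots t_{i_k}}\qquad\text{for all }\mathbf t\in\mathcal T.\tag{3.3}$$

PROOF. Fix $g$ as in (3.1) and any real function $F$ on $\mathcal D$. The substitution $p\mapsto p\circ g$ sends the monomial $\mathbf x^{\mathbf u'}$ to $\bigl(\prod_l(-1)^{j_lu_l}\bigr)\mathbf x^{\mathbf u}$, so it maps $V_{\mathbf t'}$ bijectively onto $V_{\mathbf t}$. Since $g$ permutes $\mathcal D$, the residuals $F\circ g-p\circ g$ are the residuals $F-p$ in a different order. Hence the substitution takes the fit of $F$ in $V_{\mathbf t'}$ to the fit of $F\circ g$ in $V_{\mathbf t}$. Reading off the coefficient of $\mathbf x^{\mathbf t}$ by Proposition 2.1 gives
$$\lambda_{\mathbf t}\,b_{\mathbf t}(F\circ g)=\Bigl(\prod_{l=1}^k(-1)^{j_lt_l}\Bigr)\lambda_{\mathbf t'}\,b_{\mathbf t'}(F).\tag{3.4}$$
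Take $F=F_{\mathcal B}$. Then (3.2) says exactly that $F_{\mathcal A}$ and $F_{\mathcal B}\circ g$ have the same coefficients, that is, $F_{\mathcal A}=F_{\mathcal B}\circ g$. □

Condition (3.3) is the form given by Cheng and Ye (2004). The two conventions made explicit here are implicit in their statement, and neither weakens it. First, (3.3) is meaningful only if $\mathbf t'\in\mathcal T$ for every $\mathbf t\in\mathcal T$. This requires $s_{i_l}\le s_l$ for all $l$, and summing over $l$ forces equality.

Second, (3.3) can fail if the signs of the contrasts are chosen separately for each factor. Take two three-level factors with $C^1_2(x)=-C^2_2(x)=(3x^2-2)/\sqrt2$. The one-run designs $\mathcal A=\{(-1,0)\}$ and $\mathcal B=\{(0,-1)\}$ are geometrically isomorphic. However, $9\sqrt2\,(b_{20},b'_{20},b'_{02})=(1,-2,-1)$, so (3.3) fails at $\mathbf t=(2,0)$ for both permutations. The form (3.2) holds for every OPB.

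EXAMPLE 3.1. In $\mathcal D=\{-1,0,1\}^3$, the two nine-run designs in Table 1 of Cheng and Ye (2004) are
$$\mathcal A:\ x_1+x_2+x_3\equiv0,\qquad \mathcal B:\ x_3\equiv x_1+x_2+1\pmod 3.$$
The monomials spanning $V_{111}$ are orthogonal on $\mathcal D$. The fitted coefficient of $x_1x_2x_3$ is thus one eighth of the sum of $x_1x_2x_3$ over the runs, which gives $0$ for $\mathcal A$ and $-3/8$ for $\mathcal B$. Every permutation fixes $\mathbf t=(1,1,1)$, so the designs are not geometrically isomorphic. Dividing $-3/8$ by $\lambda_{111}=(3/2)^{3/2}$ recovers the coefficient $-\sqrt6/12$ in their equation (2.4).

**4. Concluding remarks.** The original proof is short apart from its lemma on parity, and the simplification consists in removing that lemma. No recurrence, induction or uniqueness theorem for orthogonal polynomials is needed, and $g$ is never applied to a contrast. What remains is the fact that an orthogonal expansion, when truncated, is a least squares fit. The single identity (3.4) then treats exchanges and reversals together and gives both directions of the theorem.

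Parity now appears as a consequence. Taking $k=1$, $g(x)=-x$ and $F=C_u$ in (3.4) shows that $C_u(-x)=(-1)^uC_u(x)$ at every level.

Even spacing played no role in the proof. The argument applies unchanged to any level sets that are symmetric about their centers, provided that exchanges are made between factors with the same centered level set.
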